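\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}[1]{\mathbb P\{#1\}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\inlaw}{\overset{d}{\to}}
\newcommand{\inprob}{\overset{p}{\to}}
\newcommand{\eqd}{\overset{\mathrm{def}}{=}}
\newcommand{\con}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}

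\begin{document}

\title{Limit laws for cutting resilient networks --\\ arbitrary graphs and transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \(k\)-cut number of a rooted graph counts the random cuts needed to destroy it when each node must be cut \(k\) times. Its limit laws are known mainly for particular families of trees. We characterize them for arbitrary graphs. For \(k=1\), a law with mean one is a limit of normalized cut numbers if and only if it has increasing failure rate average. A corresponding characterization holds for every \(k\ge2\) when first cuts dominate. If centring is allowed, then every law occurs. For vertex-transitive graphs, of any degree and for every \(k\), we give the complete list of limits of the normalized \(k\)-cut number: it converges to the result of Poisson cutting of a circle, to a functional of site percolation on the local limit, or to a constant.
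\end{abstract}

\section{Introduction}

\subsection{The model and the motivation}

Fix an integer \(k\ge1\). Let \(G_n\) be a connected simple graph with \(n\) nodes and a root \(o\). An attacker repeatedly picks a uniformly random node in the component of the root and cuts it. A node disappears at its \(k\)-th cut, and the attack is over when the root disappears. The number of cuts made is the \emph{\(k\)-cut number} \(\cK_n\eqd\cK(G_n)\). Cai, Devroye, Holmgren and Skerman \cite{CDHS} introduced it to measure the effort of taking down a resilient network, such as a botnet.

The case \(k=1\) goes back to Meir and Moon \cite{MM}. For conditioned Galton--Watson trees the limit law is Rayleigh \cite{Pan,J06,ABH}. For complete binary trees \cite{J04}, random recursive trees \cite{DIMR,IM} and split trees \cite{Hol}, there is a law of large numbers with weakly \(1\)-stable or semistable fluctuations. For \(k\ge2\), limit laws have been found for paths \cite{CDHS}, for complete binary trees by Cai and Holmgren \cite{CH}, for conditioned Galton--Watson trees \cite{BCH,Wang}, and recently for split trees \cite{split}.

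The networks that motivate the model have cycles, and about such graphs much less is known. General graphs are compared with the path and the complete graph in \cite{CDHS}, and Burghart \cite{Bur} relates a variant of the model to site percolation. We address two questions. Which limit laws can the \(k\)-cut number have at all? And which can it have when all nodes of the network look alike, as in tori, hypercubes and other Cayley graphs?

\subsection{An equivalent model}

As in \cite{CDHS,CH}, give the nodes independent Poisson clocks of rate one, and let \(T_v\) be the time of the \(k\)-th ring at \(v\). Call \(v\) \emph{open} at time \(t\) if \(T_v>t\), and \emph{closed} otherwise. Let \(\cC_t\) be the set of nodes joined to \(o\) by a path of open nodes at time \(t\). The next ring inside \(\cC_t\) occurs at a uniformly random node of \(\cC_t\). So we may define \(\cK_n\) as the number of rings at nodes which belong to this set just before they ring.

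A node \(v\) leaves \(\cC_t\) at time
\begin{equation}\label{eq:tau}
\tau_v\eqd\max_{P}\min_{u\in P}T_u,
\end{equation}
where \(P\) runs over the paths from \(o\) to \(v\), endpoints included. We work mostly with
\begin{equation}\label{eq:X}
X_n\eqd\int_0^\infty|\cC_t|\dd t=\sum_v\tau_v .
\end{equation}
For trees, this approximation of the number of cuts appears in \cite{AD,ABH,BM,Wang}.

\subsection{The main results}

Let \(\cI_k\) be the class of laws of random variables \(Y\ge0\) such that
\begin{equation}\label{eq:Ik}
\p{Y>sx}\ge\p{Y>x}^{s^k}\qquad(x>0,\ 0<s<1).
\end{equation}
Equivalently, \(-x^{-k}\log\p{Y>x}\) is non-decreasing in \(x\). We also write \(Y\in\cI_k\). Note that \(\cI_k\subseteq\cI_1\). In reliability theory, \(\cI_1\) is the class of laws with \emph{increasing failure rate average} \cite{BEM}.

Let \(\cK_n^1\) be the number of nodes that are cut at least once. We say that \emph{first cuts dominate} if \(\E\cK_n^1\sim\E\cK_n\). This is automatic for \(k=1\), and it holds for all the families of trees listed above. Throughout, \(n\to\infty\) along some infinite set of integers.

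\begin{theorem}\label{thm:all}
Let \(Y\) be a random variable with \(\E Y=1\).
\begin{enumerate}[(i)]
\item Let \(k=1\). There are rooted graphs \(G_n\) with \(\cK_n/\E\cK_n\inlaw Y\) if and only if \(Y\in\cI_1\).
\item Let \(k\ge2\). There are rooted graphs \(G_n\) for which first cuts dominate and \(\cK_n/\E\cK_n\inlaw Y\) if and only if \(Y\in\cI_k\).
\end{enumerate}
In both cases the graphs can be chosen planar with maximum degree three. Moreover, for every \(k\) and every sequence of rooted graphs, some subsequence of \(\cK_n/\E\cK_n\) converges in distribution, with all moments, to a law in \(\cI_1\).
\end{theorem}

\begin{corollary}\label{cor:any}
For every \(k\) and every real random variable \(Z\), there are planar rooted graphs \(G_n\) of maximum degree three and constants \(a_n>0\) and \(b_n\) such that \((\cK_n-b_n)/a_n\inlaw Z\).
\end{corollary}

Now let \(G_n\) be vertex-transitive. After passing to a subsequence, we may assume that \(\E\cK_n/n\) converges and that one of the following holds.
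\begin{enumerate}[(A)]
\item The degree of \(G_n\) tends to infinity.
\item \(G_n\) converges locally to an infinite, connected, locally finite, vertex-transitive graph \(G\). That is, for each \(r\), the balls of radius \(r\) in \(G_n\) and \(G\) are isomorphic for large \(n\).
\end{enumerate}
In case (B), run the clocks on \(G\). Let \(\sigma\) be the time at which the open component of the root becomes finite, and let \(\theta(t)\) be the probability that it is infinite at time \(t\). In case (A), let \(\sigma\) have the \(\mathrm{Gamma}(k,1)\) law and let \(\theta(t)\eqd\p{\sigma>t}\).

The number of \emph{ends} of \(G\) is the supremum of the number of infinite components left by deleting finitely many nodes. If \(G\) has two ends, let \(m\) be the least size of a set of nodes that separates them. Let \(\kappa\) be the number of such sets of size \(m\) that contain a given node. We will see that \(\kappa<\infty\).

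Finally, take a Poisson process of unit intensity on \((\mathbb R/\mathbb Z)\times[0,\infty)\), and regard a point \((y,u)\) as a cut made in the circle at place \(y\) and time \(u\). Let \(\ell(u)\) be the length of the piece containing \(0\) at time \(u\). Since \(\E\ell(u)\le\min\{1,2/u\}\), the variable
\begin{equation}\label{eq:W}
W_j\eqd\int_0^\infty\ell(x^j)\dd x
\end{equation}
has finite mean for \(j\ge2\).

\begin{theorem}\label{thm:trans}
Let \(k\ge1\). Assume that \(G_n\) is vertex-transitive, that (A) or (B) holds, and that \(\E\cK_n/n\to\lambda\).
\begin{enumerate}[(i)]
\item If (B) holds, \(G\) has two ends, and \(km\ge2\), then
\[
\frac{\cK_n}{n^{1-1/(km)}}\inlaw(k!)^{1/k}\Bigl(\frac m\kappa\Bigr)^{1/(km)}W_{km}.
\]
\item If \(\lambda>0\), then
\[
\frac{\cK_n}{n}\inlaw\int_0^{\sigma\wedge t_*}\theta(t)\dd t,
\]
where \(t_*\in(0,\infty]\) is the least solution of \(\int_0^{t_*}\theta(t)^2\dd t=\lambda\).
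\item In all remaining cases, \(\cK_n/\E\cK_n\inprob1\).
\end{enumerate}
In each case all moments converge.
\end{theorem}

\begin{remark}
The limits in (i) and (ii) are not constant. So among transitive networks that are destroyed by \(o(n)\) cuts on average, only rings of bounded width can violate the law of large numbers. The shape of their limit law depends on the resilience \(k\) and the redundancy \(m\) only through \(km\). All three cases occur among the \(N\times w\) tori with \(3\le w\le N\). A fixed \(w\) gives (i) with \(m=w\), the range \(1\ll w\ll\log N\) gives (iii), and \(w=N\) gives (ii). For conditions under which a transitive graph keeps a giant component for a positive time, see \cite{HT}.
\end{remark}

\begin{remark}
Nothing is lost by dividing by the mean in Theorem \ref{thm:all}. By Lemma \ref{lem:KX}, any other scaling with a non-zero limit is equivalent to it up to a constant factor. Theorem \ref{thm:all} and Corollary \ref{cor:any} also hold when edges are cut until the root is isolated. The proofs are the same, with the clocks placed on the edges.
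\end{remark}

\begin{remark}
Cycles are needed in Theorem \ref{thm:all}. In a tree, \(X_n\) is a concave function of the variables \(T_v\), whose density is log-concave. By Pr\'ekopa's theorem \(\p{X_n>x}\) is then log-concave in \(x\), and this passes to the limit. But \(\cI_k\) contains laws with atoms in the interior of their support.
\end{remark}

\begin{remark}\label{rem:hub}
For \(k\ge2\), the condition on first cuts cannot be dropped. For the complete graph, Theorem \ref{thm:trans} (ii) gives the limit \(Y=\int_0^\sigma\theta(u)\dd u\). At \(x=\int_0^t\theta(u)\dd u\) we have
\[
-k!\,x^{-k}\log\p{Y>x}=1-\frac{kt}{k+1}+O(t^2)\qquad(t\to0),
\]
so \(Y\notin\cI_k\). Without the condition we show only that the set of limit laws, up to scaling, lies between \(\cI_k\) and \(\cI_1\).
\end{remark}

In Sections \ref{sec:mom} and \ref{sec:hom} we replace \(\cK_n\) by a monotone homogeneous function of independent exponential variables. This gives the necessity in Theorem \ref{thm:all}, through an inequality of Block and Savits \cite{BS}. Section \ref{sec:con} builds the graphs, following the series--parallel approximation of laws in \(\cI_1\) by Birnbaum, Esary and Marshall \cite{BEM}. An analogue of Corollary \ref{cor:any} for thresholds of monotone Boolean functions is due to Ahlberg and Steif \cite{AS}.

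Section \ref{sec:trans} proves Theorem \ref{thm:trans}. Its main step shows that, except in rings, a separation time with small mean is concentrated. Otherwise the sharp threshold theorem of Bourgain \cite{Bou}, in the form given by Hatami \cite{Hat}, produces a bounded set of nodes whose removal matters, and we rule such sets out by counting mergers of large clusters. Case (ii) rests on a weak form of uniqueness and locality of the giant component. For bond percolation these questions are studied by Easo and Hutchcroft \cite{EH} and Easo \cite{Easo}. We prove the site version that we need.

\section{Some more notations}

Let
\[
Q(k,t)\eqd\p{T_v>t}=\ee^{-t}\sum_{j<k}\frac{t^j}{j!},\qquad q(t)\eqd1-Q(k,t).
\]
Then \(q(t)\sim t^k/k!\) as \(t\to0\). Let
\[
\chi_n(t)\eqd\E|\cC_t|\le nQ(k,t),\qquad\mu_n\eqd\E X_n=\int_0^\infty\chi_n(t)\dd t .
\]

Under \(\PP_q\), the nodes are closed independently with probability \(q\). Thus the configuration at time \(t\) has law \(\PP_{q(t)}\). A \emph{cluster} is a connected component of open nodes. An \emph{\(L\)-cluster} is a cluster with at least \(L\) nodes. We write \(u\con v\) if \(u\) and \(v\) are in the same cluster.

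An event is \emph{increasing} if opening nodes preserves it. By Harris's inequality, increasing events are positively correlated. A node is \emph{pivotal} for an event if changing its state changes whether the event occurs. This does not depend on the state of the node itself.

We write \(B(v,r)\) for the ball of radius \(r\) around \(v\), \(\sd\) for standard deviation, and \(a\wedge b\) for \(\min\{a,b\}\). The letters \(c\) and \(C\) denote positive constants that do not depend on \(n\) and may change from line to line.

\section{The moments and the tails}\label{sec:mom}

The first lemma is essentially from \cite{BS}. We include the short proof.

\begin{lemma}\label{lem:BS}
Let \(\Phi:[0,\infty)^N\to[0,\infty)\) be continuous and non-decreasing in each coordinate, with \(\Phi(ax)=a^{1/j}\Phi(x)\) for \(a>0\). Let \(E=(E_1,\dots,E_N)\) have independent exponential coordinates with mean one. Then \(\Phi(E)\in\cI_j\).
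\end{lemma}

\begin{proof}
We claim that for \(0<a<1\) and every bounded, measurable, non-decreasing \(F\ge0\),
\begin{equation}\label{eq:BS}
\|F(E)\|_{1/a}\le\E F(E/a).
\end{equation}
If \(N=1\), each set \(\{F>y\}\) is empty or a half-line. So Minkowski's inequality gives
\[
\|F(E)\|_{1/a}\le\int_0^\infty\p{F(E)>y}^a\dd y=\int_0^\infty\p{F(E/a)>y}\dd y .
\]
For \(N>1\), apply this in the last coordinate, and then apply the induction hypothesis to \(x\mapsto\E F(x,E_N/a)\). This proves \eqref{eq:BS}. Now take \(F=\mathbf 1[\Phi>x]\) and \(a=s^j\).
\end{proof}

Each \(T_v\) is a sum of \(k\) exponential variables. Hence, by \eqref{eq:tau} and \eqref{eq:X},
\begin{equation}\label{eq:I1}
\tau_v\in\cI_1,\qquad X_n\in\cI_1
\end{equation}
for every graph and every \(k\).

\begin{lemma}\label{lem:class}
The following hold.
\begin{enumerate}[(i)]
\item A tight family of laws in \(\cI_1\) has uniformly exponential tails.
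\item There is an absolute constant \(c_0>0\) such that \(\p{Y>s\,\E Y/2}\ge c_0^{\,s}\) for \(0<s\le1\) and all \(Y\in\cI_1\) with \(\E Y>0\).
\item Each \(\cI_j\) is closed under scaling and under convergence in distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
If \(\p{Y>y}\le1/2\), then \eqref{eq:Ik} gives \(\p{Y>x}\le2^{-x/y}\) for \(x\ge y\). This proves (i). Taking \(y=2\E Y\) shows that \(\E Y^2\le C(\E Y)^2\). The Paley--Zygmund inequality gives (ii) for \(s=1\), and \eqref{eq:Ik} extends it to \(s<1\). For (iii), scaling is clear. The monotonicity of \(-x^{-j}\log\p{Y>x}\) passes to the limit at continuity points, and then to all points by right-continuity.
\end{proof}

\begin{lemma}\label{lem:KX}
There are absolute constants \(c,C\) such that, for every rooted graph,
\begin{equation}\label{eq:KX}
\E\cK_n=\mu_n\ge\sum_{i=1}^n\frac1i,\qquad\E(\cK_n-X_n)^2=\mu_n,\qquad\E\,\ee^{c\cK_n/\mu_n}\le C.
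\end{equation}
Moreover \(\cK_n/X_n\inprob1\). If \(X_n/a_n\) or \(\cK_n/a_n\) converges in distribution to a variable \(Y\) that is not identically zero, then both do, with all moments, and \(\mu_n/a_n\to\E Y\).
\end{lemma}

\begin{proof}
The cuts form a counting process with intensity \(|\cC_t|\), whose compensator has final value \(X_n\). This gives the two identities in \eqref{eq:KX}, and also \(\E\exp(z\cK_n-(\ee^z-1)X_n)\le1\) for \(z>0\).

List the nodes by distance from the root. The \(i\)-th node is joined to the root by a path with at most \(i\) nodes, and it stays in \(\cC_t\) at least until the first ring on that path. So \(\mu_n\ge\sum_{i\le n}1/i\). By the Cauchy--Schwarz inequality,
\[
\E\,\ee^{z\cK_n/2}\le\bigl(\E\exp((\ee^z-1)X_n)\bigr)^{1/2}.
\]
For \(z=2c/\mu_n\) with \(c\) small, the right-hand side is bounded by \eqref{eq:I1} and Lemma \ref{lem:class} (i).

Now \((\cK_n-X_n)/\mu_n\inprob0\), while \(X_n/\mu_n\) is bounded away from zero in probability by Lemma \ref{lem:class} (ii). Hence \(\cK_n/X_n\inprob1\). If \(X_n/a_n\inlaw Y\), then Lemma \ref{lem:class} (i) gives convergence of its moments, in particular \(\mu_n/a_n\to\E Y\). The moments of \(\cK_n/a_n\) then converge by \eqref{eq:KX}.
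\end{proof}

The last assertion of Theorem \ref{thm:all}, and the necessity in its part (i), follow from \eqref{eq:I1} and Lemmas \ref{lem:class} and \ref{lem:KX}.

\section{Transformation into a homogeneous function}\label{sec:hom}

Together with Lemmas \ref{lem:class} (iii) and \ref{lem:KX}, the next proposition gives the necessity in Theorem \ref{thm:all} (ii).

\begin{proposition}\label{prop:hom}
Let \(k\ge2\). First cuts dominate if and only if
\begin{equation}\label{eq:early}
\sum_v\E(\tau_v-\eta)^+=\int_\eta^\infty\chi_n(t)\dd t=o(\mu_n)\qquad\text{for every }\eta>0.
\end{equation}
In that case there are \(X_n'\in\cI_k\) with \(\E|X_n-X_n'|=o(\mu_n)\).
\end{proposition}

\begin{proof}
The event \(\{\tau_v>t\}\) is the intersection of \(\{T_v>t\}\) with an event that does not involve the clock of \(v\). Given that it occurs, this clock has not yet rung with probability \(\ee^{-t}/Q(k,t)\). Therefore
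\[
\E\cK_n-\E\cK_n^1=\int_0^\infty\chi_n(t)\Bigl(1-\frac{\ee^{-t}}{Q(k,t)}\Bigr)\dd t .
\]
The factor in parentheses increases strictly and continuously from \(0\) to \(1\). This proves the equivalence.

Let \(g(t)\eqd(-k!\log Q(k,t))^{1/k}\). The derivative of \(-\log Q(k,t)\) is at most \(t^{k-1}/(k-1)!\), so \(g(t)\le t\). Also \(g\) is increasing and \(g(t)\sim t\) as \(t\to0\). The variables \(E_u\eqd-\log Q(k,T_u)\) are independent exponentials with mean one. So
\[
X_n'\eqd\sum_vg(\tau_v)=\sum_v\max_P\min_{u\in P}(k!\,E_u)^{1/k}
\]
belongs to \(\cI_k\) by Lemma \ref{lem:BS}. Given \(\varepsilon>0\), choose \(\eta>0\) with \(g(t)\ge(1-\varepsilon)t\) on \([0,\eta]\). Then \(0\le t-g(t)\le\varepsilon t+(t-\eta)^+\) for all \(t\). By \eqref{eq:early}, \(\E|X_n-X_n'|\le(\varepsilon+o(1))\mu_n\).
\end{proof}

\section{Construction of the graphs}\label{sec:con}

Let \(V(a)\) denote a variable with \(\p{V(a)>x}=\exp(-ax^k)\) for \(x\ge0\).

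\begin{proposition}\label{prop:con}
Let \(Y=\min_{i\le r}\max_{j\le M}V_{ij}\), where the \(V_{ij}\) are independent and distributed as \(V(a_{ij})\) with \(a_{ij}>0\). There are planar rooted graphs of maximum degree three for which first cuts dominate and \(\cK_n/\E\cK_n\inlaw Y/\E Y\).
\end{proposition}

We first show how this completes the proofs of Theorem \ref{thm:all} and Corollary \ref{cor:any}.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:all}]
Let \(Y\in\cI_k\) have mean one, and write \(\p{Y>x}=\exp(-a(x)x^k)\) for \(x>0\). The function \(a\) is non-decreasing, takes values in \([0,\infty]\), and is not identically zero. So at its continuity points it is a limit of step functions \(\sum_{i\le r}a_i\mathbf 1[x\ge x_i]\) with \(a_i,x_i>0\). Such a step function corresponds to the variable
\[
\min_{i\le r}\max\{x_i,V(a_i)\},
\]
with independent \(V(a_i)\). The constant \(x_i\) is in turn the limit in probability of the maximum of \(M\) independent copies of \(V(x_i^{-k}\log M)\), as \(M\to\infty\).

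Thus \(Y\) is a limit in distribution of variables of the form in Proposition \ref{prop:con}. These lie in \(\cI_k\) by Lemma \ref{lem:BS}, so their means tend to one by Lemma \ref{lem:class} (i). A diagonal choice among the graphs given by the proposition finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:any}]
By another diagonal argument, it suffices to treat a dense set of laws. So let \(Z\) have a piecewise constant density \(f\), supported on \([x_0,x_1]\) and at least \(c>0\) there. Choose \(b\) with \((x_0+b)c\ge k\). Let \(S(x)\eqd\p{Z+b>x}\) and \(\Lambda\eqd-\log S\). At all but finitely many \(x\in(x_0+b,x_1+b)\),
\[
x\Lambda'(x)=\frac{xf(x-b)}{S(x)}\ge\frac k{S(x)}\ge k\Lambda(x).
\]
Hence \(x^{-k}\Lambda(x)\) is non-decreasing, that is, \(Z+b\in\cI_k\). Theorem \ref{thm:all} gives graphs with \(\cK_n/a_n\inlaw Z+b\). Take \(b_n=ba_n\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:con}]
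Let \(\varepsilon\to0\). For each \(i\le r\), build a subdivided ladder. It has a left and a right rail, each a path of \(M\) nodes. The \(j\)-th nodes of the two rails are joined by a rung, which is a path with \(\lceil k!\,a_{ij}\varepsilon^{-k}\rceil\) inner nodes. The root is the first node of the left rail of ladder \(1\). For \(i<r\), join the first node of the right rail of ladder \(i\) to the first node of the left rail of ladder \(i+1\). For \(i=r\), join it to the top node \(z\) of a complete binary tree with \(N=\lceil\varepsilon^{-k-2}\rceil\) nodes. This graph is planar and has maximum degree three.

The first time that an inner node of rung \((i,j)\) closes, divided by \(\varepsilon\), converges in distribution to \(V_{ij}\). These times are independent. With probability tending to one, none of the \(2rM\) rail nodes, nor \(z\), closes in time \(O(\varepsilon)\). Hence \(\tau_z/\varepsilon\inlaw Y\). By \eqref{eq:I1} and Lemma \ref{lem:class} (i), \(\tau_z/\varepsilon\) is uniformly integrable.

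Let \(v\) be a node of the binary tree. Then \(\tau_v\le\tau_z\), and for each fixed \(x\),
\[
\p{\tau_v\ne\tau_z}\le\p{\tau_z>x\varepsilon}+q(x\varepsilon)\log_2N .
\]
The last term tends to zero, so \(\E(\tau_z-\tau_v)=o(\varepsilon)\) uniformly in \(v\). There are \(O(\varepsilon^{-k})=o(N\varepsilon)\) nodes outside the tree, and each has \(\E\tau_v\le k\). Therefore \(X_n/(N\varepsilon)\inlaw Y\), and Lemma \ref{lem:KX} gives the convergence. Finally, for \(\eta>0\),
\[
\sum_v\E(\tau_v-\eta)^+\le O(\varepsilon^{-k})+N\,\E(\tau_z-\eta)^+=o(N\varepsilon).
\]
This is \eqref{eq:early}, so first cuts dominate.
\end{proof}

\section{Convergence for transitive graphs}\label{sec:trans}

In this section \(G_n\) is vertex-transitive with degree \(d=d_n\), and (A) or (B) holds.

\begin{lemma}\label{lem:main}
As \(n\to\infty\):
\begin{enumerate}[(i)]
\item Assume that (A) holds or that \(G\) does not have two ends. If \(v=v_n\) are nodes with \(\E\tau_v\to0\), then \(\tau_v/\E\tau_v\inprob1\).
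\item If \(0<t<t'\) and \(\liminf\chi_n(t')/n>0\), then \(\liminf\chi_n(t)/n\ge\theta(t')^2\).
\item Assume that \(G\) has two ends. If \(m=1\), then \(G_n\) is a cycle for large \(n\). If \(km\ge2\), then
\[
\frac{X_n}{n\varepsilon_n}\inlaw W_{km},\qquad\text{where }\varepsilon_n\eqd(k!)^{1/k}\Bigl(\frac m{\kappa n}\Bigr)^{1/(km)}.
\]
\end{enumerate}
\end{lemma}

We postpone the proof and first deduce Theorem \ref{thm:trans}. For this we need a form of a chaining argument due to Schramm, see \cite{HT,EH}.

\begin{lemma}\label{lem:chain}
Let \(t>0\) and \(0<\delta\le Q(k,t)^2\). Let \(M\) be the number of nodes \(v\) with \(\p{\tau_v>t}\ge\delta\). Then for every integer \(j\ge1\), at least \(\min\{n,jM\}\) nodes satisfy \(\p{\tau_v>t}\ge\delta^{3j}\).
\end{lemma}

\begin{proof}
Form an auxiliary graph by joining \(u\) and \(v\) when \(\PP_{q(t)}\{u\con v\}\ge\delta\). It contains \(G_n\), and all its closed neighbourhoods have \(M\) nodes. By Harris's inequality, every node within auxiliary distance \(3j\) of \(o\) satisfies the bound. If some node is further away, take a geodesic \(o=x_0,x_1,\dots\) to it. The closed neighbourhoods of \(x_0,x_3,\dots,x_{3j-3}\) are disjoint and lie within distance \(3j\) of \(o\).
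\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
By Lemma \ref{lem:KX} we may replace \(\cK_n\) by \(X_n\), and the moments converge automatically. Part (i) is then Lemma \ref{lem:main} (iii).

\emph{Part (ii).} By Helly's theorem, every subsequence has a further subsequence along which \(\chi_n(t)/n\) converges to some \(\chi(t)\) for all \(t\), and \(X_n/n\) converges in distribution to some \(Y\). Then \(\E Y=\lambda=\int_0^\infty\chi(t)\dd t\). Let \(t_*\eqd\sup\{t:\chi(t)>0\}\), which is positive.

Fix \(L\). Let \(F_{n,L}(t)\) be the fraction of nodes in \(L\)-clusters at time \(t\), and let \(\sigma_{n,L}\) be the time at which \(|\cC_t|\) falls below \(L\). Then
\begin{equation}\label{eq:upper}
\frac{X_n}n\le\int_0^{\sigma_{n,L}\wedge t_*}F_{n,L}(t)\dd t+\frac{LT_o}n+\frac1n\int_{t_*}^\infty|\cC_t|\dd t ,
\end{equation}
and the last two terms tend to zero in mean. In case (B), define \(\sigma_L\) on \(G\) in the same way. In case (A), let \(\sigma_L\eqd\sigma\). Let \(\theta_L(t)\eqd\p{\sigma_L>t}\). Then \(\sigma_{n,L}\inlaw\sigma_L\) and \(F_{n,L}(t)\inprob\theta_L(t)\). In case (B) this is because the events involved depend on balls of radius \(L\). In case (A) it is because a node has \(L\) open neighbours with probability tending to one. By dominated convergence, \(\E\int_0^\infty|F_{n,L}-\theta_L|\dd t\to0\).

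As \(L\to\infty\), we have \(\sigma_L\downarrow\sigma\) and \(\theta_L\downarrow\theta\). So \eqref{eq:upper} shows that \(Y\) is stochastically dominated by
\[
Z\eqd\int_0^{\sigma\wedge t_*}\theta(t)\dd t,\qquad\text{and}\qquad\E Z=\int_0^{t_*}\theta(t)^2\dd t .
\]
By Lemma \ref{lem:main} (ii), \(\chi(t)\ge\theta(t)^2\) at every continuity point \(t\in(0,t_*)\) of \(\theta\). Hence \(\E Y\ge\E Z\). So \(Y\) and \(Z\) have the same law, and \(\E Z=\lambda\). The bound \(\chi_n(t)\le n\p{|\cC_t|\ge L}+L\) gives
\begin{equation}\label{eq:chitheta}
\limsup\chi_n(t)/n\le\theta(t).
\end{equation}
Thus \(\theta>0\) on \((0,t_*)\), and \(t_*\) is the least solution of \(\int_0^{t_*}\theta^2=\lambda\). In particular it does not depend on the subsequence.

\emph{Part (iii).} Suppose first that \(G\) has two ends. Then \(k=m=1\), and \(G_n\) is a cycle. With probability \(1-1/n\), the first cut leaves two paths hanging from the root, with \(I\) and \(n-2-I\) nodes, where \(I\) is uniform. The number of cuts on each path, root included, is distributed as the number of records in a uniform permutation of its nodes \cite{J06}. Hence \(\cK_n/\log n\inprob2\), which suffices.

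Otherwise Lemma \ref{lem:main} (i) applies, and \(\mu_n=o(n)\). Fix \(\varepsilon>0\). By Lemma \ref{lem:class} (i), the convergence in Lemma \ref{lem:main} (i) also holds in \(L^2\). So there is \(\eta>0\) such that, for large \(n\), every node with \(\E\tau_v\le2\eta\) has \(\sd(\tau_v)\le\varepsilon\,\E\tau_v\). Let \(\delta\eqd c_0\wedge Q(k,\eta)^2\), and let \(M\) be the number of nodes with \(\p{\tau_v>\eta}\ge\delta\). By Lemma \ref{lem:class} (ii), these include all nodes with \(\E\tau_v>2\eta\). Since \(\tau_v\le T_o\), we get
\begin{equation}\label{eq:sd}
\sd(X_n)\le\sum_v\sd(\tau_v)\le\varepsilon\mu_n+(k+1)M .
\end{equation}

It remains to show that \(M=o(\mu_n)\). From \(\mu_n\ge\delta\eta M\) we have \(M=o(n)\). By Lemma \ref{lem:chain}, for each \(j\le n/M\) at least \(jM\) nodes have \(\p{\tau_v>\eta}\ge\delta^{3j}\). By \eqref{eq:I1}, these nodes have \(\p{\tau_v>\eta/(3j)}\ge\delta\). Summing \(\E\tau_v\) in decreasing order gives
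\[
\frac{\mu_n}M\ge\frac{\delta\eta}3\sum_{j\le n/M}\frac1j\to\infty .
\]
Thus \(\sd(X_n)=o(\mu_n)\) by \eqref{eq:sd}.
\end{proof}

Two more lemmas are needed for the proof of Lemma \ref{lem:main}. For a set of nodes \(S\) and \(s\in S\), let
\[
\alpha_{S,s}(q,L)\eqd\PP_q\{s\text{ is adjacent to two distinct \(L\)-clusters of }G_n-S\}.
\]
Write \(\alpha(q,L)\) when \(S=\{s\}\). By transitivity this does not depend on \(s\). The next lemma is an averaged relative of the two-arm estimate of Aizenman, Kesten and Newman \cite{AKN}. It does not involve the degree.

\begin{lemma}\label{lem:arm}
We have \(\int_0^1\alpha(q,L)\dd q\le1/L\) and \(\alpha_{S,s}(q,L)\le q^{-|S|}\alpha(q,L)\).
\end{lemma}

\begin{proof}
Give the nodes independent uniform labels in \([0,1]\), and open them in decreasing order of label. Call a node a junction if it is adjacent to two \(L\)-clusters just before it is opened. Consider the sum of \((|H|/L-1)^+\) over all clusters \(H\). It never decreases, it increases by at least one at each junction, and it never exceeds \(n/L\). By transitivity, \(s\) is therefore a junction with probability at most \(1/L\). Conditioning on the label of \(s\) shows that this probability is \(\int_0^1\alpha(q,L)\dd q\). For the second bound, note that the configuration outside \(S\) is independent of the event that \(S\) is closed.
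\end{proof}

\begin{lemma}\label{lem:piv}
For each \(\delta>0\) there are \(b,c>0\) with the following property. Let \(A\) be an increasing event with
\[
\delta\le\PP_q(A)\le1-\delta,\qquad q\Bigl|\frac{\mathrm d}{\mathrm dq}\PP_q(A)\Bigr|\le\frac1\delta .
\]
\begin{enumerate}[(i)]
\item If \(q\le1/2\), then there are a set \(S\) with \(|S|\le b\) and a node \(s\in S\) such that \(\PP_q\{s\text{ is pivotal}\mid S\text{ is closed}\}\ge c\).
\item If \(\delta\le q\le1-\delta\), then some node \(s\) has \(\PP_q\{s\text{ is pivotal}\}\ge c\).
\end{enumerate}
\end{lemma}

\begin{proof}
We use \cite[Corollary 2.10]{Hat}, which states the following. Let \(f\) be an increasing \(\{0,1\}\)-valued function of independent Bernoulli\((p)\) bits, with \(p\le1/2\) and \(\E f>0\). Let \(I=2p(1-p)\frac{\mathrm d}{\mathrm dp}\E f\), and let \(\varepsilon>0\). Then there is a set of at most \(\exp(10^{12}\lceil I\rceil^2(\varepsilon\,\E f)^{-2})\) bits such that, given that they all equal one, \(f=1\) with probability at least \(1-\varepsilon\).

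Apply this to the indicator of the complement of \(A\), with the value one meaning closed. We obtain at most \(b=b(\delta)\) nodes whose closing lowers the probability of \(A\) to at most \(\delta/2\). Close them one at a time. At some node \(s\) the conditional probability drops by at least \(\delta/(2b)\). The drop is at most the conditional probability that \(s\) is pivotal. This proves (i), with \(S\) consisting of \(s\) and the nodes before it.

For \(q\le1/2\), part (ii) follows because \(S\) is closed with probability at least \(\delta^b\). For \(q>1/2\), exchange the roles of open and closed.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main} (i)}

Suppose that the claim fails. By Lemma \ref{lem:class}, along a subsequence \(\tau_v/\E\tau_v\) converges in distribution to a positive, non-constant limit. Choose \(0<a<a'\) such that the limit gives positive mass to both \((0,a)\) and \((a',\infty)\). Let \(q_n\eqd q(a\,\E\tau_v)\) and \(q_n'\eqd q(a'\,\E\tau_v)\). Then \(q_n'\to0\) and \(q_n'/q_n\to(a'/a)^k>1\). For \(q\in[q_n,q_n']\), the probability \(\PP_q\{o\con v\}\) stays bounded away from \(0\) and \(1\).

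Let \(L\eqd n\wedge\lfloor(q_n')^{-1/2}\rfloor\). Let \(D\) be the union of two connected sets of \(L\) nodes, one containing \(o\) and the other containing \(v\). Let \(A\) be the event that \(o\con v\) once all nodes of \(D\) are declared open. For \(q\le q_n'\), the set \(D\) is open with probability \(1-o(1)\). So \(\PP_q(A)\) also stays away from \(0\) and \(1\) on \([q_n,q_n']\). By the mean value theorem in the variable \(\log q\), at some point \(q\) of this interval we have \(q|\frac{\mathrm d}{\mathrm dq}\PP_q(A)|=O(1)\). We work at this \(q\).

Take \(S\) and \(s\) from Lemma \ref{lem:piv} (i). Since \(A\) ignores \(D\), we may assume that \(S\cap D=\emptyset\). If \(S\) is closed, \(s\) is pivotal and \(D\) is open, then the clusters of \(o\) and \(v\) are distinct \(L\)-clusters adjacent to \(s\). Hence
\begin{equation}\label{eq:weak}
\alpha_{S,s}(q,L)\ge c-o(1),\qquad\text{where }|S|\le b,\quad q\to0,\quad L\to\infty .
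\end{equation}
We show that \eqref{eq:weak} is impossible. The idea is to raise \(q\) to a constant, where closing \(S\) costs only a constant factor.

\emph{The degree tends to infinity.} On the event in \eqref{eq:weak}, choose two open neighbours of \(s\) in distinct clusters of \(G_n-S\). Raise the parameter to \(p\in[1/4,1/2]\) by closing further nodes independently. With conditional probability at least \(1/4\), both chosen nodes stay open, and then they stay in distinct clusters. By Chernoff's bound and a union bound, with probability \(1-o(1)\) every neighbour of \(s\) still has at least \(d/4\) open neighbours outside \(S\). Thus, uniformly in \(p\),
\[
\tfrac14\alpha_{S,s}(q,L)\le\alpha_{S,s}(p,d/4)+o(1).
\]
By Lemma \ref{lem:arm}, the average of the right-hand side over \(p\) tends to zero. This contradicts \eqref{eq:weak}.

\emph{The degree is bounded.} Identify growing balls around \(s\) with balls around a fixed node of \(G\). Along a subsequence, \(S\) converges to a set \(S_\infty\) of at most \(b\) nodes of \(G\). For large \(n\), a neighbour of \(s\) in a finite component of \(G-S_\infty\) cannot lie in an \(L\)-cluster of \(G_n-S\). So it suffices to show that
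\begin{equation}\label{eq:bypass}
\PP_q\{u\not\con u'\text{ in }G_n-S\}\to0
\end{equation}
for any two neighbours \(u,u'\) of \(s\) that lie in infinite components of \(G-S_\infty\).

If \(G\) has one end, then \(u\) and \(u'\) are joined by a fixed finite path in \(G-S_\infty\). This path is open with probability \(1-o(1)\), which gives \eqref{eq:bypass}.

If \(G\) has more than two ends, then it is non-amenable \cite{SW}: there is \(\iota>0\) such that every finite set \(H\) of nodes has at least \(\iota|H|\) neighbours outside \(H\). If \(H\) is non-empty and lies in an infinite component of \(G-S_\infty\), then the number of these neighbours outside \(S_\infty\) is at least
\[
\max\{1,\iota|H|-b\}\ge\frac{\iota|H|}{b+1}.
\]
At most \((\ee d)^j\) connected sets of size \(j\) contain \(u\). So under \(\PP_p\), the node \(u\) fails to be in an infinite cluster of \(G-S_\infty\) with probability at most \(p+\sum_{j\ge1}(\ee d\,p^{\iota/(b+1)})^j\). The same holds for \(u'\). Given \(\eta>0\), choose \(p_0>0\) so that this bound is at most \(\eta\) for \(p\le p_0\). For fixed \(L'\), large \(n\) and \(p\in[p_0/2,p_0]\), monotonicity gives
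\[
\PP_q\{u\not\con u'\text{ in }G_n-S\}\le\PP_p\{u\not\con u'\text{ in }G_n-S\}\le2\eta+\alpha_{S,s}(p,L').
\]
By Lemma \ref{lem:arm}, the average of the right-hand side over \(p\) is at most \(2\eta+(2/p_0)^{b+1}/L'\). Letting \(L'\to\infty\) and then \(\eta\to0\) proves \eqref{eq:bypass}.

\subsection{Proof of Lemma \ref{lem:main} (ii)}

Let \(q_0\eqd q(t)\) and \(q_2\eqd q(t')\), and fix \(q_1\in(q_0,q_2)\). Since \(\chi_n(t')\ge cn\), at least \(cn/2\) nodes have \(\p{\tau_v>t'}\ge c/2\). By Lemma \ref{lem:chain}, there is \(\delta>0\) such that \(\PP_{q_2}\{o\con v\}\ge\delta\) for all \(v\) and all large \(n\). It suffices to prove that
\begin{equation}\label{eq:twopoint}
\liminf\PP_{q_0}\{o\con v\}\ge\theta(t')^2
\end{equation}
for every sequence \(v=v_n\) with \(v\ne o\) in case (A), and with \(\dist(o,v)\to\infty\) in case (B).

We use the following consequence of Lemma \ref{lem:piv} (ii). For increasing events \(A=A_n\) with \(\PP_{q_2}(A)\ge\delta\),
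\begin{equation}\label{eq:russo}
\int_{q_1}^{q_2}\max_s\PP_q\{s\text{ is pivotal}\}\dd q\to0\quad\Longrightarrow\quad\PP_{q_1}(A)\to1 .
\end{equation}
Indeed, otherwise \(\PP_q(A)\) stays away from \(0\) and \(1\) on \([q_1,q_2]\) along a subsequence. On at least half of this interval its derivative is at most \(2/(q_2-q_1)\) in absolute value, and there the lemma bounds the integrand from below.

\emph{Case (A).} Let \(A\) be the event that \(o\con v\) once \(o\) and \(v\) are declared open. If \(s\) is pivotal and \(o,v\) are open, then \(s\) has two open neighbours in distinct clusters of \(G_n-s\). With probability \(1-o(1)\), uniformly for \(q\le q_2\), every neighbour of \(s\) has at least \(\sqrt d\) open neighbours other than \(s\). So
\[
(1-q)^2\,\PP_q\{s\text{ is pivotal}\}\le\alpha(q,\sqrt d)+o(1).
\]
By Lemma \ref{lem:arm} and \eqref{eq:russo}, \(\PP_{q_1}\{o\con v\}\to(1-q_1)^2\ge\theta(t')^2\). This gives \eqref{eq:twopoint}.

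\emph{Case (B).} Let \(\beta(q,R,L)\) be the probability that two distinct \(L\)-clusters meet \(B=B(o,R)\). On this event, open the closed nodes of \(B\) one at a time. The two clusters merge at some step, and the node opened at that step is adjacent to two \(L\)-clusters. Every configuration in \(B\) has probability at least \((q\wedge(1-q))^{|B|}\). Hence
\[
\beta(q,R,L)\le|B|\,(q\wedge(1-q))^{-|B|}\alpha(q,L),
\]
and Lemma \ref{lem:arm} gives
\begin{equation}\label{eq:beta}
\int_{q_0}^{q_2}\beta(q,R,L)\dd q\le\frac{C(R)}L .
\end{equation}

Let \(L\to\infty\) so slowly that \(\dist(o,v)\ge2L\) and the balls of radius \(2L\) in \(G_n\) and \(G\) are isomorphic. Then let \(R\to\infty\) so slowly that \(4R\le L\) and \(C(2R)/L\to0\). By \eqref{eq:chitheta} we have \(\theta(t')>0\), so \(G\) has an infinite cluster \(\PP_{q_2}\)-almost surely. Thus in \(G_n\) the ball \(B(o,R)\) meets an \(L\)-cluster with probability \(1-o(1)\), uniformly for \(q\le q_2\).

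Let \(A\) be the event that some cluster meets both \(B(o,R)\) and \(B(v,R)\). Suppose that \(s\) is closed and pivotal. If \(s\) is at distance at least \(2R\) from both \(o\) and \(v\), then it is adjacent to two distinct \(R\)-clusters. If \(\dist(s,o)<2R\), then \(s\) is adjacent to a cluster that reaches \(B(v,R)\). This is an \(L\)-cluster which meets \(B(o,2R)\) but not \(B(o,R)\). So either no \(L\)-cluster meets \(B(o,R)\), or two of them meet \(B(o,2R)\). The case \(\dist(s,v)<2R\) is symmetric. Therefore
\[
q\max_s\PP_q\{s\text{ is pivotal}\}\le\alpha(q,R)+\beta(q,2R,L)+o(1).
\]
By Lemma \ref{lem:arm}, \eqref{eq:beta} and \eqref{eq:russo}, we get \(\PP_{q_1}(A)\to1\).

Now let \(q\in[q_0,q_1]\). By Harris's inequality, \(o\) and \(v\) both lie in \(L\)-clusters with probability at least \(\theta(t')^2\). If in addition \(A\) occurs but \(o\not\con v\), then two distinct \(L\)-clusters meet \(B(o,R)\) or two meet \(B(v,R)\). So
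\[
\PP_{q_0}\{o\con v\}\ge\PP_q\{o\con v\}\ge\theta(t')^2-2\beta(q,2R,L)-o(1).
\]
Averaging over \(q\) and using \eqref{eq:beta} gives \eqref{eq:twopoint}.

\subsection{Proof of Lemma \ref{lem:main} (iii)}

We first show that \(G_n\) is a ring of bounded cells. DeVos and Mohar \cite{DM} give a much finer description, which we do not need.

\emph{The cells.} By transitivity, there is an integer \(r\ge1\) such that every ball of radius \(r\) in \(G\) separates the two ends. Geodesics between nodes far out in different ends all meet a fixed such ball. So by compactness there is a two-sided infinite geodesic joining the ends. It meets every ball of radius \(r\). Let \(h(v)\in\mathbb Z\) be the position along this geodesic of a node nearest to \(v\). Then \(h\) is onto, and
\begin{equation}\label{eq:h}
\bigl|\,|h(u)-h(v)|-\dist(u,v)\bigr|\le2r .
\end{equation}
If \(m=1\), then every node separates the ends and so lies on the geodesic. In that case \(G=\mathbb Z\), and \(G_n\) is a cycle for large \(n\).

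A \emph{chart} is an isomorphism from a ball in \(G_n\), with radius tending to infinity, onto a ball in \(G\). We examine sets of bounded diameter in charts centred near them. Choose a maximal set of nodes of \(G_n\) with mutual distances greater than \(100r\), and call them \emph{centres}. In a chart, order the centres by \(h\). By \eqref{eq:h} and maximality, consecutive values of \(h\) differ by at least \(98r\) and at most \(300r\). It follows from \eqref{eq:h} that two centres are consecutive exactly when their distance is at most \(400r\) and no third centre is closer to both than they are to each other. So this relation does not depend on the chart, and each centre is consecutive to exactly two others.

Assign each node to a nearest centre, and call the resulting classes \emph{cells}. By \eqref{eq:h}, the values of \(h\) on a cell extend at most \(2r\) beyond the midpoints between its centre and the two consecutive ones. So adjacent nodes lie in equal or consecutive cells. As \(G_n\) is connected, the cells form a single cycle \(U_1,\dots,U_N\), with indices modulo \(N\). They have bounded size. Any two nodes of \(U_i\cup U_{i+1}\) are within distance \(600r\). So they are joined by a path in \(U_{i-w}\cup\dots\cup U_{i+w}\), where \(w\eqd600r+1\).

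\emph{The barriers.} Call \(U_i\) \emph{clear} if \(U_{i-w},\dots,U_{i+w}\) contain no closed node. All nodes in a run of clear cells lie in one cluster. A \emph{clump} is the set of closed nodes in a maximal run of cells that are not clear. A clump of \(j\) nodes has a run of at most \((2w+1)j\) cells. The clump \emph{blocks} if no open path leads through its run from the clear cell before it to the clear cell after it. This is a property of the clump alone.

A clump of bounded size blocks if and only if its image in a chart separates the ends of \(G\). Indeed, every path joining the ends must cross the run. Conversely, if only this clump is closed, then a crossing can be continued on both sides through clear cells to distant nodes of the geodesic, and from there to the two ends.

Thus no clump with fewer than \(m\) nodes blocks. Call a set of \(m\) nodes a \emph{barrier} if closing it creates a single clump that blocks. Every separating set of size \(m\) in \(G\) corresponds to a barrier for large \(n\). Otherwise it would split into smaller clumps, none of which blocks, and it would not separate the ends. Hence these sets have bounded diameter, \(\kappa\) is finite, and every node of \(G_n\) lies in exactly \(\kappa\) barriers.

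\emph{The limit.} Let \(km\ge2\) and write \(\varepsilon=\varepsilon_n\). Number the cells so that \(o\in U_N\). Place the nodes of \(U_i\) at \((|U_1|+\dots+|U_i|)/n\) on the circle \(\mathbb R/\mathbb Z\), and place each barrier at one of its nodes. An arc of length \(y\) contains \(y\kappa n/m+O(1)\) barriers. Say that a barrier \emph{falls} when its last node closes. By the choice of \(\varepsilon\), the expected number of barriers in this arc that have fallen by time \(x\varepsilon\) tends to \(yx^{km}\).

Fix \(a>0\). Disjoint barriers fall independently. Each barrier intersects \(O(1)\) others, and two distinct barriers contain at least \(m+1\) nodes together. Also
\begin{equation}\label{eq:rare}
n\,q(a\varepsilon)^{m+1}\to0 .
\end{equation}
So the expected number of intersecting pairs that fall by time \(a\varepsilon\) tends to zero, and so does the sum over these pairs of the products of their two probabilities. These are the two error terms in the Chen--Stein bound for locally dependent indicators \cite[Theorem 2]{AGG}. Hence the points
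\[
\bigl(\text{place of the barrier},\ (\text{time of its fall}/\varepsilon)^{km}\bigr)
\]
converge to a Poisson process of unit intensity on \((\mathbb R/\mathbb Z)\times[0,a^{km}]\).

A clump with more than \(m\) nodes contains \(m+1\) closed nodes within a bounded number of cells. By \eqref{eq:rare}, with probability \(1-o(1)\) no such clump appears up to time \(a\varepsilon\). Since \(q(a\varepsilon)\to0\), with probability \(1-o(1)\) the cell of the root is still clear at that time, and all but \(o(n)\) nodes lie in clear cells. On these events, at each time \(t\le a\varepsilon\) the blocking clumps are exactly the fallen barriers. So, uniformly in \(t\le a\varepsilon\), the ratio \(|\cC_t|/n\) differs by \(o(1)\) from the length of the piece containing \(0\) when the circle is cut at the fallen barriers. Therefore
\begin{equation}\label{eq:trunc}
\frac1{n\varepsilon}\int_0^{a\varepsilon}|\cC_t|\dd t\inlaw\int_0^a\ell(x^{km})\dd x .
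\end{equation}

For later times, choose barriers around the ring with bounded gaps between them, whose runs are disjoint and avoid the cell of the root. At time \(t\) they have fallen independently, each with probability \(q(t)^m\), and independently of the root. The set \(\cC_t\) is empty unless the root is open, and it cannot pass the first fallen barrier in either direction. Hence \(\chi_n(t)\le CQ(k,t)q(t)^{-m}\). As \(km\ge2\) and \(\varepsilon^{-km}=O(n)\),
\[
\frac1{n\varepsilon}\int_{a\varepsilon}^\infty\chi_n(t)\dd t\le\frac{C(a\varepsilon)^{1-km}+C}{n\varepsilon}\le Ca^{1-km}+o(1).
\]
Letting \(a\to\infty\) in \eqref{eq:trunc} now gives \(X_n/(n\varepsilon)\inlaw W_{km}\). This finishes the proof of Lemma \ref{lem:main}, and with it that of Theorem \ref{thm:trans}.

\end{document}
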